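\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Large data energies and sharp Sobolev bounds\\ for the cubic NLS in 1-d}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $s>-\frac12$, Koch and Tataru constructed a conserved energy $E_s$ for the one dimensional cubic NLS and mKdV equations, which for small data is comparable to the squared $H^s$ norm. In the defocusing case we determine the size of $E_s$ for all data: it is comparable to $\|u\|_{H^s}^2+\|u\|_{L^{2+2s}}^{2+2s}$ if $s\ge0$, and to the corresponding functional on $H^s+L^{2+2s}$ if $s<0$. In the focusing case we show that for $s\neq 0$ no conserved quantity has this property. We obtain the optimal uniform in time $H^s$ bound for both signs and all $s>-\frac12$. For the real defocusing mKdV equation we also prove a global bound in the critical space $H^{-\frac12}$.
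\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This article concerns the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
iu_t+u_{xx}=2\sigma|u|^2u
\end{equation}
and the complex modified Korteweg--de Vries equation (mKdV)
\begin{equation}\label{mkdv}
u_t+u_{xxx}=6\sigma|u|^2u_x
\end{equation}
on the real line. The sign $\sigma=1$ is defocusing and $\sigma=-1$ is focusing. The scaling $u_0(x)\to\lambda u_0(\lambda x)$ of the data acts on both flows and preserves the $\dot H^{-\frac12}$ norm. For every $s>-\frac12$ the solution maps extend continuously from the Schwartz class to $H^s$, by a theorem of Harrop-Griffiths, Killip and Vi\c san \cite{HKV}.

The two equations share infinitely many conserved quantities, among them
\[
H_0=\int|u|^2\,dx,\qquad H_2=\int|u_x|^2+\sigma|u|^4\,dx .
\]
Koch and Tataru \cite{KT} interpolated these by a continuous family of conserved energies $E_s$, $s>-\frac12$. Their main theorem gives $E_s(u)\approx\|u\|_{H^s}^2$ provided that $u$ is small in $l^2DU^2$, a substitute for $H^{-\frac12}$. The energies remain defined for large $u\in H^s$, but there the comparison fails, as the quartic term in $H_2$ shows.

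Our aim is to remove the smallness condition. For $s>-\frac12$ set $p=2+2s$ and
\begin{equation}\label{Ns}
\cN_s(u)=\begin{cases}
\|u\|_{H^s}^2+\|u\|_{L^p}^p, & s\ge0,\\[2mm]
\displaystyle\inf_{u=v+w}\ \big(\|v\|_{H^s}^2+\|w\|_{L^p}^p\big), & -\frac12<s<0 .
\end{cases}
\end{equation}
The exponent $p$ is the one for which $\|u\|_{L^p}^p$ scales like $\|u\|_{\dot H^s}^2$, and the condition $s>-\frac12$ reads $p>1$. The main result is the following.

\begin{theorem}\label{t:energy}
Let $s>-\frac12$. In the defocusing case,
\[
E_s(u)\approx\cN_s(u)\qquad\text{for all } u\in H^s,
\]
with constants depending only on $s$. Consequently, every $H^s$ solution of the defocusing NLS or mKdV equation satisfies $\cN_s(u(t))\approx\cN_s(u(0))$ for all $t\in\R$.
\end{theorem}

To state the consequences for Sobolev norms, fix one of the two equations and let
\[
\Phi_s(R)=\sup\big\{\|u(t)\|_{H^s}:\ t\in\R,\ u \text{ is a solution with }\|u(0)\|_{H^s}\le R\big\}.
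\]
For both signs it is known that
\begin{equation}\label{known}
\Phi_s(R)\lesssim R+R^{1+2s}\quad(s\ge0),\qquad\quad
\Phi_s(R)\lesssim R+R^{\frac1{1+2s}}\quad(-\tfrac12<s<0),
\end{equation}
see \cite[Corollary 1.2]{KT} and \cite[Theorem 1.3]{KVZ}.\footnote{For $s<0$ the exponent is misprinted as $\frac{1+4s}{1+2s}$ in \cite{KT}. The rescaling described there yields $\frac1{1+2s}$, as in \cite{KVZ}.} We find the exact order of $\Phi_s$.

\begin{theorem}\label{t:growth}
Let $s>-\frac12$. For both NLS and mKdV we have $\Phi_s(R)\approx R+R^\gamma$ for all $R>0$, where $\gamma$ is given by
\[
\begin{array}{l|cc}
 & \ s\ge0\ & \ -\frac12<s<0\ \\[1mm] \hline
\text{defocusing} & 1+s & \dfrac{1}{1+s}\rule{0pt}{7mm}\\[4mm]
\text{focusing} & 1+2s & \dfrac1{1+2s}
\end{array}
\]
In the focusing case, for $s\ne0$, no conserved functional is comparable to $\cN_s$ on the Schwartz class.
\end{theorem}

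Thus in the defocusing case \eqref{known} can be improved for every $s\neq0$, and the optimal exponent is less than $2$ throughout the negative range. In the focusing case \eqref{known} is optimal. The lower bounds are attained by Schwartz solutions, which are real for mKdV.

At $s=-\frac12$ there is norm inflation for NLS and for complex mKdV, and a weaker form of ill-posedness for real focusing mKdV; see \cite[Appendix A]{HKV}. In the remaining case the energy $E_{-\frac12}$, defined by formula \eqref{trace} below, does control the critical norm.

\begin{theorem}\label{t:critical}
In the defocusing case, every real Schwartz function $u$ satisfies
\[
\|u\|_{H^{-1/2}}^2\lesssim E_{-\frac12}(u)+E_{-\frac12}(u)^2,\qquad
E_{-\frac12}(u)\lesssim\exp\big(C\|u\|_{H^{-1/2}}^2\big)-1 .
\]
Hence real Schwartz solutions of the defocusing mKdV equation with $\|u(0)\|_{H^{-1/2}}\le R$ obey $\sup_t\|u(t)\|_{H^{-1/2}}\lesssim Re^{CR^2}$.
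\end{theorem}

The last bound is linear for small data. We do not claim that its dependence on large $R$ is optimal.

Independently of \cite{KT}, Killip, Vi\c san and Zhang \cite{KVZ} obtained low regularity conservation laws from a perturbation determinant. Both works reach large data by rescaling to small data. Bessonov and Denisov \cite{BD} treated the defocusing NLS without smallness for $-1\le s\le0$, with constants that depend on $\|u\|_{L^2}$. Their comparison of $\ln|T|$ with local oscillations of the potential is the closest antecedent of our argument for $s<0$. On the circle, Molnar \cite{Mo}, extending work of Korotyaev, proved two-sided polynomial estimates between integer Sobolev norms and the action variables.

For $s>0$ we rely on an operator on $L^2(\R;\ell^2)$ which linearizes the Riccati equation. This operator and its resolvent formula appear in the recent work of Klaus \cite{Kl} on well-posedness in $M^{\infty,1}$; our contribution is the estimate for its fractional powers. The focusing examples are multisolitons of maximal amplitude, which go back at least to Akhmediev and Mitzkevich \cite{AM}. Their behavior at large order was studied by Bilman and Buckingham \cite{BB}. What we need about them are $H^s$ estimates that are uniform in the number of solitons.

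Section~\ref{s:outline} expresses the energies through the Riccati equation. Sections~\ref{s:pos} and~\ref{s:neg} estimate them for positive and for negative $s$, and Section~\ref{s:sol} constructs the focusing examples. Theorems~\ref{t:energy} and~\ref{t:growth} are proved in Section~\ref{s:proof}, and Theorem~\ref{t:critical} in Section~\ref{s:critical}. Implicit constants depend only on $s$. Sums over $\tau$, $\tau'$ or $\lambda$ run over $1,2,4,\dots$.

\section{The transmission coefficient and the Riccati equation}\label{s:outline}

\subsection{Scattering data and conserved energies}
For $u\in L^1\cap L^\infty$ and $\im z>0$ consider the system
\begin{equation}\label{scatter}
\psi_1'=-iz\psi_1+u\psi_2,\qquad \psi_2'=iz\psi_2+\sigma\bar u\psi_1 .
\end{equation}
Its left Jost solution $\psi$ and its transmission coefficient $T$ are defined by
\[
\lim_{x\to-\infty}e^{izx}\psi=(1,0),\qquad \lim_{x\to+\infty}e^{izx}\psi=(T^{-1}(z),0).
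\]
Along Schwartz solutions of \eqref{nls} and \eqref{mkdv}, $T$ does not depend on time. We put
\[
G(\tau)=-\sigma\ln|T(i\tau/2)|,\qquad\tau>0 .
\]

We use two facts about the defocusing case from \cite[Proposition 2.3, Theorem 2.4, Lemma 4.1]{KT}. First, for Schwartz $u$ the measure $d\mu=-\frac1\pi\ln|T(\xi/2)|\,d\xi$ is positive and finite, and
\begin{equation}\label{trace}
G(\tau)=\int\frac{\tau}{\tau^2+\xi^2}\,d\mu,\qquad E_s(u)=\int(1+\xi^2)^s\,d\mu .
\end{equation}
Second, for $s>-\frac12$ the functional $E_s$ extends continuously to $H^s$. Summing the first formula in \eqref{trace} over dyadic $\tau$ gives
\begin{equation}\label{EG}
E_s(u)\approx\sum_\tau\tau^{1+2s}G(\tau),\qquad-\tfrac12\le s<0 .
\end{equation}

\subsection{The Riccati equation}
Take $z=i\tau/2$ and let $m=m_\tau=\psi_2/\psi_1$, with values in $\C\cup\{\infty\}$. Where it is finite, it solves
\begin{equation}\label{ric}
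m'+\tau m=\sigma\bar u-um^2 .
\end{equation}

\begin{lemma}\label{l:G}
For both signs,
\begin{equation}\label{Gm}
G(\tau)=\tau\int\frac{|m|^2}{1-\sigma|m|^2}\,dx .
\end{equation}
In the defocusing case we also have $m\in H^1$, $\sup|m|<1$ and $G(\tau)=\real\int um\,dx$.
\end{lemma}

\begin{proof}
The function $\rho=|\psi_1|^2-\sigma|\psi_2|^2$ satisfies $\rho'=\tau(|\psi_1|^2+\sigma|\psi_2|^2)$. It is positive. This is clear if $\sigma=-1$, and if $\sigma=1$ it increases from its limit $0$ at $-\infty$. Now
\[
\big(\ln(e^{-\tau x}\rho)\big)'=\frac{2\sigma\tau|m|^2}{1-\sigma|m|^2},
\]
and $e^{-\tau x}\rho$ tends to $1$ at $-\infty$ and to $|T|^{-2}$ at $+\infty$. This gives \eqref{Gm}.

If $\sigma=1$, then $\rho>0$ means $|m|<1$. Hence $m=(\tau+\partial)^{-1}(\bar u-um^2)$ lies in $H^1$. In particular it vanishes at infinity, so $\sup|m|<1$. The last formula follows by integrating $(\ln|e^{-\tau x/2}\psi_1|)'=\real(um)$.
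\end{proof}

\subsection{The energies as spectral moments}
Let $\sigma=1$ and let $u$ be a Schwartz function. On the space $L^2(\R;\ell^2)$ of sequences $F=(F_k)_{k\ge1}$, with norm $\|\cdot\|$, define as in \cite{Kl}
\[
\cA=\cA_0+\cB,\qquad(\cA_0F)_k=\frac1kF_k',\qquad(\cB F)_k=uF_{k+1}-\bar uF_{k-1},
\]
where $F_0=0$. The operator $\cA_0$ is skew-adjoint on its natural domain. The operator $\cB$ is bounded and skew-adjoint, with
\begin{equation}\label{Bbound}
|\cB F(x)|_{\ell^2}\le2|u(x)|\,|F(x)|_{\ell^2}.
\end{equation}
So $\cA$ is skew-adjoint. Put $\bu=(\bar u,0,0,\dots)$ and $\bm_\tau=(m_\tau,m_\tau^2,m_\tau^3,\dots)$.

\begin{lemma}\label{l:A}
We have $(\tau+\cA)^{-1}\bu=\bm_\tau$ for all $\tau>0$. If $\nu$ is the spectral measure of $-i\cA$ for the vector $\bu$, then $\int h(\xi^2)\,d\mu=\int h(\xi^2)\,d\nu$ for every Borel function $h\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:G}, $\bm_\tau$ is in the domain of $\cA$. Multiplying \eqref{ric} by $m^{k-1}$ gives the $k$-th component of $(\tau+\cA)\bm_\tau=\bu$. Then by \eqref{Gm} and \eqref{trace},
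\[
\int\frac{d\nu}{\tau^2+\xi^2}=\|\bm_\tau\|^2=\frac{G(\tau)}{\tau}=\int\frac{d\mu}{\tau^2+\xi^2}.
\]
Thus the images of $\mu$ and $\nu$ under $\xi\mapsto\xi^2$ have the same Stieltjes transform, and so they agree.
\end{proof}

In particular,
\begin{equation}\label{EA}
E_0(u)=\|u\|_{L^2}^2,\qquad E_s(u)\approx\|u\|_{L^2}^2+\big\||\cA|^s\bu\big\|^2\quad(s>0).
\end{equation}

\section{Bounding the energies for $s>0$}\label{s:pos}

In this section $\sigma=1$, $s>0$, $p=2+2s$, and $u$ is a Schwartz function. In view of \eqref{EA}, the estimate we need is the following.

\begin{proposition}\label{p:pos}
We have $\big\||\cA|^s\bu\big\|^2\approx\|u\|_{\dot H^s}^2+\|u\|_{L^p}^p$.
\end{proposition}

We first use $|m|<1$ to control the $L^p$ norm. Once this is done, $\cB$ can be treated as a lower order term.

\begin{lemma}\label{l:Lp}
We have $\|u\|_{L^p}^p\lesssim\big\||\cA|^s\bu\big\|^2$.
\end{lemma}

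\begin{proof}
Fix an integer $n>s$ and expand in partial fractions,
\[
Q(\zeta)=\prod_{j=1}^n\frac{\zeta}{j+\zeta}=1-\sum_{j=1}^n\frac{c_j}{j+\zeta}.
\]
By Lemma~\ref{l:A}, the first component of $Q(\cA/\tau)\bu$ is $\bar u-\tau\sum_jc_jm_{j\tau}$. Its modulus is at least $|u|-C\tau$, where $C=\sum|c_j|$. Hence for all $\tau>0$,
\[
\int(|u|-C\tau)_+^2\,dx\le\|Q(\cA/\tau)\bu\|^2\le\int\min\{1,|\xi/\tau|^{2n}\}\,d\nu .
\]
Integrate against $\tau^{2s-1}d\tau$ over $(0,\infty)$. As $0<s<n$, the two sides become positive finite multiples of $\int|u|^p\,dx$ and of $\int|\xi|^{2s}d\nu$.
\end{proof}

Let $M$ denote the uncentered Hardy--Littlewood maximal operator.

\begin{lemma}\label{l:frac}
Let $0<\theta<1$ and $W=(M|u|^2)^{1/2}$. If $F$ is a finite sequence of Schwartz functions, then
\[
\Big|\,\big\||\cA|^\theta F\big\|-\big\||\cA_0|^\theta F\big\|\,\Big|\lesssim_\theta\|W^\theta F\|.
\]
\end{lemma}

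\begin{proof}
By the spectral theorem,
\[
\big\||\cA|^\theta F\big\|^2=c_\theta\int_0^\infty\|e^{t\cA}F-F\|^2\,\frac{dt}{t^{1+2\theta}},
\]
and the same holds for $\cA_0$. Also $\int_0^\infty\min\{1,tW\}^2t^{-1-2\theta}dt=C_\theta W^{2\theta}$. By the triangle inequality it therefore suffices to prove
\begin{equation}\label{groups}
\|(e^{t\cA}-e^{t\cA_0})F\|\le4\,\|\min\{1,tW\}F\|,\qquad t>0 .
\end{equation}
Split $F=F^1+F^2$ with $F^1=1_{\{tW\le1\}}F$. By unitarity, $F^2$ contributes at most $2\|F^2\|$. For $F^1$ we use Duhamel's formula, \eqref{Bbound}, and $(e^{r\cA_0}F)_k(x)=F_k(x+r/k)$:
\[
\|(e^{t\cA}-e^{t\cA_0})F^1\|^2\le t\int_0^t\|\cB e^{r\cA_0}F^1\|^2\,dr
\le4t\sum_k\int|F^1_k(y)|^2\int_0^t|u(y-r/k)|^2\,dr\,dy .
\]
The inner integral is at most $tW(y)^2$. So $F^1$ contributes at most $2\|tWF^1\|$, and \eqref{groups} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pos}]
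Let $X=\|u\|_{\dot H^s}$ and $Y=\|u\|_{L^p}^{1+s}$. Write $s=n+\theta$ with $n$ an integer and $0\le\theta<1$, and put $F=\cA^n\bu$. Then $\||\cA|^s\bu\|=\||\cA|^\theta F\|$.

By induction on $n$, only $F_1,\dots,F_{n+1}$ can be nonzero. They are linear combinations of monomials
\[
P=\prod_{l=1}^r\partial^{j_l}u_l,\qquad u_l\in\{u,\bar u\},\qquad\sum_{l=1}^r(j_l+1)=n+1 .
\]
The only monomial with $r=1$ is $\partial^n\bar u$, which occurs in $F_1$ with coefficient $1$.

Complex interpolation between $L^p$ and $\dot H^s$ gives the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\big\||D|^au\big\|_{L^{p/(1+a)}}\lesssim X^{a/s}\|u\|_{L^p}^{1-a/s},\qquad0\le a\le s .
\end{equation}
The exponents $p/(1+a)$ lie in $[2,p]$, so $\partial^j$ may be replaced by $|D|^j$ in these norms. We estimate $|D|^\theta P$ by the fractional Leibniz rule \cite{CW}, or by H\"older's inequality if $\theta=0$. A factor carrying $a$ derivatives is placed in $L^{p/(1+a)}$; this is admissible because $(n+1+\theta)/p=\frac12$. The total number of derivatives is $s+1-r$, so \eqref{GN} yields
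\begin{equation}\label{mono1}
\big\||D|^\theta P\big\|_{L^2}\lesssim X^\alpha Y^{1-\alpha},\qquad\alpha=\frac{s+1-r}{s}.
\end{equation}
Here $0\le\alpha<1$ whenever $r\ge2$.

If $\theta>0$, then H\"older's inequality, the maximal theorem in $L^{p/2}$ and \eqref{GN} also give
\begin{equation}\label{mono2}
\|W^\theta P\|_{L^2}\le\|W\|_{L^p}^\theta\|P\|_{L^{p/(n+1)}}\lesssim X^{\alpha'}Y^{1-\alpha'},\qquad\alpha'=\frac{n+1-r}{s}.
\end{equation}
Here $0\le\alpha'<1$ for all $r\ge1$.

Now $\||\cA_0|^\theta F\|^2=\sum_kk^{-2\theta}\||D|^\theta F_k\|_{L^2}^2$. Combining Lemma~\ref{l:frac} (when $\theta>0$), \eqref{mono1}, \eqref{mono2} and Young's inequality, we get
\[
\Big|\,\big\||\cA|^s\bu\big\|-X\Big|\le\tfrac12X+CY .
\]
Since $Y\lesssim\||\cA|^s\bu\|$ by Lemma~\ref{l:Lp}, it follows that $\||\cA|^s\bu\|\approx X+Y$.
\end{proof}

\section{Bounding the energies for $s<0$}\label{s:neg}

In this section $-\frac12<s<0$, $p=2+2s$, $\eps=\frac{1+2s}4$, and $u\in L^1\cap L^\infty$. Both signs $\sigma$ are allowed unless stated otherwise. We cut the line into dyadic intervals on which $u$ is small. On each of them \eqref{ric} is nearly linear, and the $L^p$ term in $\cN_s$ accounts for the number of cuts.

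\subsection{The Riccati equation on one interval}
The letters $I,J,K$ denote dyadic intervals of length at most $1$, and $J_-$, $J_+$ are the left and right halves of $J$. For a Lipschitz function $f$ let $\Delta_Jf$ be its increment over $J$, and set
\[
[f]_I^2=\sum_{J\subset I}\Big(\frac{|I|}{|J|}\Big)^{\eps}|\Delta_Jf|^2,\qquad\|f\|_I=\|f\|_{L^\infty(I)}+[f]_I .
\]
Directly from the definition, $\|f^2\|_I\le2\|f\|_I^2$ and
\begin{equation}\label{basic}
\osc_If\lesssim[f]_I\lesssim|I|\,\|f'\|_{L^\infty(I)},\qquad
\sum_{J\subset I,\ |J|=2^{-j}|I|}[f]_J^2\le2^{-j\eps}[f]_I^2 .
\end{equation}
For the first inequality, write an increment of $f$ from the left endpoint of $I$ using at most one dyadic interval of each length.

Let $U$ be a primitive of $u$, and put
\[
\alpha_I=\alpha_I(u)=\Big|\int_Iu\,dx\Big|,\qquad\Lambda_I=\Lambda_I(u)=[U]_I .
\]
Then $\alpha_I\le\Lambda_I\lesssim|I|\|u\|_{L^\infty}$, and $\Lambda_J\le\Lambda_I$ for $J\subset I$. The next lemma is a dyadic form of Young's estimate for Stieltjes integrals \cite{Y}.

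\begin{lemma}\label{l:young}
If $f$ is Lipschitz on $I$ and $V'=fu$, then $[V]_I\lesssim\|f\|_I\Lambda_I$.
\end{lemma}

\begin{proof}
Let $J\subset I$ have left endpoint $a$. Successively refining Riemann sums, we obtain
\[
\Delta_JV=f(a)\Delta_JU+\sum_{K\subset J}\Delta_{K_-}f\,\Delta_{K_+}U .
\]
Hence $|\Delta_JV|\le\|f\|_{L^\infty(I)}\alpha_J+[f]_J\Lambda_J$. By \eqref{basic},
\[
\sum_{J\subset I}\Big(\frac{|I|}{|J|}\Big)^\eps[f]_J^2\Lambda_J^2\le\sum_{j\ge0}2^{-j\eps}[f]_I^2\Lambda_I^2,
\]
which proves the claim.
\end{proof}

\begin{lemma}\label{l:local}
There is $\delta\in(0,1)$ with the following property. Suppose that $\tau|I|\le1$, $\Lambda_I\le\delta$ and $x_0\in I$. If $\sigma=-1$, suppose also that $|m_\tau(x_0)|\le\delta$. Then $|m_\tau|\le1$ on $I$, and
\[
\|m_\tau\|_I\lesssim|m_\tau(x_0)|+\Lambda_I .
\]
\end{lemma}

\begin{proof}
Fix a bounded Lipschitz function $q:\C\to\C$ with $q(w)=w^2$ for $|w|\le1$. Let $\tilde m$ be the solution on $I$ of
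\[
\tilde m'+\tau\tilde m=V',\qquad V'=\sigma\bar u-u\,q(\tilde m),\qquad\tilde m(x_0)=m(x_0).
\]
It is Lipschitz, and Lemma~\ref{l:young} gives $[V]_I\lesssim\Lambda_I(1+[\tilde m]_I)$. Since $\tau|I|\le1$, Gronwall's inequality and \eqref{basic} give
\[
\|\tilde m\|_{L^\infty(I)}\lesssim|m(x_0)|+[V]_I,\qquad[\tilde m]_I\lesssim\|\tilde m\|_{L^\infty(I)}+[V]_I .
\]
For small $\delta$ we conclude that $\|\tilde m\|_I\lesssim|m(x_0)|+\Lambda_I$.

If $\sigma=1$, then $|m|<1$, so $m$ solves the modified equation and $m=\tilde m$. If $\sigma=-1$, then $|\tilde m|\le C\delta\le1$, so $\tilde m$ solves \eqref{ric} and again $m=\tilde m$.
\end{proof}

\subsection{A dyadic description of $\cN_s$}
Fix $\delta$ as in Lemma~\ref{l:local}. For dyadic $\tau\ge1$ let
\[
S(\tau)=\sum_{|I|=1/\tau}\min\{\Lambda_I^2,1\}.
\]
Let $\cP_\tau$ be the family of maximal intervals among those with $|I|\le1/\tau$ and $\Lambda_I\le\delta$. Since $u$ is bounded, this is a partition of $\R$. Call $I\in\cP_\tau$ \emph{short} if $|I|<1/\tau$. The parent of a short interval has $\Lambda>\delta$. Therefore the number $n(\tau)$ of short intervals satisfies
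\begin{equation}\label{count}
n(\tau)\lesssim\sum_{\tau'\ge\tau}S(\tau').
\end{equation}

The normalized Haar system is a Riesz basis of $H^s$ for $|s|<\frac12$; see \cite[Chapter 2]{Tr}. For $s<0$ one may sum the martingale differences, and this takes the form
\begin{equation}\label{haar}
\|v\|_{H^s}^2\approx\sum_I|I|^{-1-2s}\alpha_I(v)^2\approx\sum_I|I|^{-1-2s}\Lambda_I(v)^2 .
\end{equation}
The second equivalence is a geometric summation which uses $\eps<1+2s$.

\begin{lemma}\label{l:linear}
We have
\[
\cN_s(u)\approx\Sigma(u):=\sum_\tau\tau^{1+2s}S(\tau).
\]
Moreover, $\cN_s(u)\approx\|u\|_{H^s}^2$ if $\|u\|_{L^\infty}$ is smaller than a constant depending only on $s$.
\end{lemma}

\begin{proof}
Let $w$ equal the average of $u$ on each short interval of $\cP_1$, and $0$ elsewhere. Put $v=u-w$. Passing to parents as in \eqref{count},
\[
\|w\|_{L^p}^p=\sum_{J\text{ short}}|J|^{1-p}\alpha_J^p\le\sum_{J\text{ short}}|J|^{-1-2s}\lesssim\Sigma(u).
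\]
If $I$ is not contained in an element of $\cP_1$, then it is a union of short intervals, and $\alpha_I(v)=0$. If $I\subset J\in\cP_1$, then $\alpha_I(v)\le\alpha_I+\frac{|I|}{|J|}\alpha_J$, and $\alpha_I^2\le\min\{\Lambda_I^2,1\}$. Since $s<0$,
\[
\sum_{I\subset J}|I|^{-1-2s}\Big(\frac{|I|}{|J|}\Big)^2\lesssim|J|^{-1-2s}.
\]
So \eqref{haar} gives $\|v\|_{H^s}^2\lesssim\Sigma(u)$. This proves $\cN_s(u)\lesssim\Sigma(u)$.

Conversely, let $u=v+w$ with $v\in H^s$ and $w\in L^p$. Then $\Sigma(u)\le2\Sigma(v)+2\Sigma(w)$, and $\Sigma(v)\lesssim\|v\|_{H^s}^2$ by \eqref{haar}. As $2-\frac2p=\frac{1+2s}{1+s}>\eps$, we can choose $r\in(1,p)$ with $2-\frac2r>\eps$. Since $r<2$,
\[
\sum_{J\subset I,\ |J|=h}\alpha_J(w)^2\le\Big(\sum_{J\subset I,\ |J|=h}\alpha_J(w)^r\Big)^{2/r}\le h^{2-\frac2r}\|w\|_{L^r(I)}^2 .
\]
Summing over dyadic $h\le|I|$ gives $\Lambda_I(w)\lesssim|I|\inf_IW$, where $W=(M|w|^r)^{1/r}$. By the maximal theorem,
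\[
\Sigma(w)\lesssim\int\sum_\tau\tau^{2+2s}\min\{W^2/\tau^2,1\}\,dx\lesssim\int W^p\,dx\lesssim\|w\|_{L^p}^p .
\]

Finally, if $\|u\|_{L^\infty}$ is small then $\Lambda_I\le1$ for all $I$, and $\Sigma(u)\approx\|u\|_{H^s}^2$ by \eqref{haar}.
\end{proof}

\subsection{Comparison with the transmission coefficient}

\begin{proposition}\label{p:neg}
a) For both signs,
\begin{equation}\label{lower}
S(\tau)\lesssim\sum_{\tau'\ge\tau}\Big(\frac{\tau'}{\tau}\Big)^\eps G(\tau').
\end{equation}
b) In the defocusing case,
\begin{equation}\label{upper}
G(\tau)\lesssim\sum_{\tau'\ge\tau}S(\tau').
\end{equation}
\end{proposition}

\begin{proof}
a) For each $J$ let $U_J$ be the average of $U$ over $J$, and put
\[
o_J=\frac1{|J|}\int_J|U-U_J|\,dx,\qquad
\beta_J^2=\frac1{|J|}\int_J\frac{|m_{1/|J|}|^2}{1+|m_{1/|J|}|^2}\,dx,\qquad
\Gamma_I^2=\sum_{J\subset I}\Big(\frac{|I|}{|J|}\Big)^\eps\beta_J^2 .
\]
By \eqref{Gm} we have $\sum_{|J|=1/\tau}\beta_J^2\le G(\tau)$. So it suffices to prove
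\begin{equation}\label{LG}
\min\{\Lambda_I,1\}\lesssim\Gamma_I .
\end{equation}

We first claim that
\begin{equation}\label{oJ}
o_J\lesssim\beta_J+\Lambda_J^3\qquad\text{if }\Lambda_J\le\delta .
\end{equation}
If $\beta_J>\delta/2$ this is trivial, because $o_J\lesssim\Lambda_J\le\delta$. Otherwise take $\tau=1/|J|$ and choose $x_0\in J$ with $|m(x_0)|\le2\beta_J$. By Lemma~\ref{l:local}, $|m|\le1$ on $J$ and $\|m\|_J\lesssim\beta_J+\Lambda_J$. In particular the average of $|m|$ over $J$ is at most $2\beta_J$. Integrating \eqref{ric} gives
\[
\sigma\bar U(x)=\text{const}+m(x)+\tau\int_{x_0}^xm+\int_{x_0}^xum^2 .
\]
By Lemma~\ref{l:young}, the last term is $O\big(\Lambda_J(\beta_J+\Lambda_J)^2\big)$ on $J$. This proves \eqref{oJ}.

Next, telescope the averages of $U$ towards the two endpoints of $J$. This gives $\alpha_J\lesssim\sum o_K$, where the sum is over those $K\subset J$ which share an endpoint with $J$. There are at most two such $K$ of each length, so by the Cauchy--Schwarz inequality $\alpha_J^2\lesssim\sum_{K\subset J}(|J|/|K|)^{\eps/2}o_K^2$. Insert this into the definition of $\Lambda_I$ and sum first over $J$. If $\Lambda_I\le\delta$, then \eqref{oJ} and \eqref{basic} give
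\[
\Lambda_I^2\lesssim\sum_{K\subset I}\Big(\frac{|I|}{|K|}\Big)^\eps o_K^2
\lesssim\Gamma_I^2+\sum_{j\ge0}2^{j\eps}\big(2^{-j\eps}\Lambda_I^2\big)^3\lesssim\Gamma_I^2+\Lambda_I^6 .
\]
Thus there is $\delta_1\in(0,\delta]$ such that $\Lambda_I\le\delta_1$ implies $\Lambda_I\lesssim\Gamma_I$.

If $\Lambda_I>\delta_1$, choose a minimal $J\subset I$ with $\Lambda_J>\delta_1/3$. It exists because $u$ is bounded. Then
\[
\Lambda_J^2=\alpha_J^2+2^\eps\big(\Lambda_{J_-}^2+\Lambda_{J_+}^2\big)\le4\big(\Lambda_{J_-}^2+\Lambda_{J_+}^2\big)\le\delta_1^2 .
\]
Hence $\Gamma_I\ge\Gamma_J\gtrsim\Lambda_J\gtrsim1$. This completes the proof of \eqref{LG}.

\medskip
b) By Lemmas~\ref{l:G}, \ref{l:young} and \ref{l:local},
\[
G(\tau)\le\sum_{I\in\cP_\tau}\Big|\int_Ium\,dx\Big|\lesssim\sum_{I\in\cP_\tau}\Lambda_I\big(\inf_I|m|+\Lambda_I\big).
\]
Each short interval contributes $O(1)$. On the other intervals $\inf_I|m|^2\le\tau\int_I|m|^2$, and $\tau\int|m|^2\le G(\tau)$ by \eqref{Gm}. The Cauchy--Schwarz inequality then gives
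\[
G(\tau)\lesssim S(\tau)^{1/2}G(\tau)^{1/2}+S(\tau)+n(\tau).
\]
Since $G(\tau)$ is finite, \eqref{upper} follows from \eqref{count}.
\end{proof}

\section{Concentrated multisolitons}\label{s:sol}

In this section $\sigma=-1$. We show that $N$ solitons of unit size can collapse at one instant to the length scale $1/N$.

\begin{proposition}\label{p:sol}
For each integer $N\ge1$, and for each of the focusing NLS and the real focusing mKdV equations, there is a Schwartz solution $u$ such that for all $s>-\frac12$,
\[
\|u(0)\|_{H^s}^2\approx N^{1+2s},\qquad\lim_{t\to\infty}\|u(t)\|_{H^s}^2\approx N .
\]
\end{proposition}

\subsection{The construction}
We recall the Darboux transform; see \cite{MS,KT2}. Let $u$ be smooth and exponentially decaying, with its derivatives, and let $\im\zeta>0$. Let $\varphi$ be a solution of \eqref{scatter} with $z=\zeta$ which grows at both $\pm\infty$, and let $P(x)$ be the orthogonal projection onto $\varphi(x)$. Then
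\begin{equation}\label{darboux}
\tilde u=u+4\im\zeta\,\frac{\varphi_1\bar\varphi_2}{|\varphi|^2},\qquad
\tilde\psi=\Big(1-\frac{\zeta-\bar\zeta}{z-\bar\zeta}P\Big)\psi,\qquad
\tilde T=\frac{z-\bar\zeta}{z-\zeta}\,T
\end{equation}
are a new potential of the same kind, its left Jost solution and its transmission coefficient.

Choose distinct points $z_1,\dots,z_N$ with $|z_k-\frac i2|\le c/N$, where $c$ is a small absolute constant. For NLS take them with distinct real parts, and for mKdV take them purely imaginary. Starting from $u_0=0$, obtain $u_k$ from $u_{k-1}$ by \eqref{darboux} with $\zeta=z_k$ and $\varphi(0)=(1,1)$. Let $\psi^k$ be the left Jost solution of $u_k$, and let $B_k(z)=\prod_{j\le k}\frac{z-z_j}{z-\bar z_j}$. We claim that
\begin{equation}\label{induct}
u_k(-x)=\bar u_k(x),\qquad u_k(0)=2\sum_{j\le k}\im z_j,\qquad\psi^k|_{x=0}=\Big(\frac{B_k+1}2,\frac{B_k-1}2\Big).
\end{equation}

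This holds for $k=0$; assume it for $k-1$. The two components of $\psi^{k-1}(0)$ differ by $1$. So $\varphi$ is not a multiple of $\psi^{k-1}$, and it grows at $-\infty$. The symmetry of $u_{k-1}$ implies that $(\varphi_2(-x),\varphi_1(-x))$ solves the same system as $\varphi$, with the same value at $0$. Hence the two coincide. Thus $\varphi$ also grows at $+\infty$, and $u_k$ inherits the symmetry. Finally, $P(0)$ is the projection onto $(1,1)$, and the other two formulas in \eqref{induct} follow from \eqref{darboux}.

Let $u(t)$ be the solution with datum $u_N$, which is real in the mKdV case. It is a pure $N$-soliton with eigenvalues $z_k$, and the $N$ velocities are distinct. By the classical formulas \cite{ZS,FT,Hi}, as $t\to\infty$ it is the sum of the $N$ corresponding solitons, whose mutual distances tend to infinity, and of an error which tends to $0$ uniformly in $x$. The mass of $u$ is the sum of the masses $4\im z_k$ of the solitons, so the error tends to $0$ in $L^2$. By \eqref{known} and interpolation it tends to $0$ in every $H^s$. Each soliton has $H^s$ norm comparable to $1$, so
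\[
\lim_{t\to\infty}\|u(t)\|_{H^s}^2\approx N .
\]
It remains to estimate $u_N$.

\subsection{The lower bound, and the upper bound for $s\ge0$}
Applying \eqref{known} backwards from a large time gives
\[
\|u_N\|_{H^s}^2\lesssim N^{1+2s},\qquad s\ge0 .
\]
We use this for $s=0$ and $s=1$. For $0<\eta<1$, \eqref{induct} and the Cauchy--Schwarz inequality then give
\[
N\lesssim|u_N(0)|\lesssim\int|\hat u_N|\,d\xi\lesssim\eta^{1/2}N+(N/\eta)^{1/2}\|\hat u_N\|_{L^2(\eta N<|\xi|<N/\eta)} .
\]
Fixing $\eta$ small, we find that $u_N$ has mass $\gtrsim N$ at frequencies $|\xi|\approx N$. Hence $\|u_N\|_{H^s}^2\gtrsim N^{1+2s}$ for every $s$.

\subsection{The upper bound for $s<0$}
By symmetry it suffices to bound $f=1_{\{x<0\}}u_N$. Although $u_N$ has $N$ eigenvalues, its left half has a tame transmission coefficient. Indeed, \eqref{induct} shows that
\[
T_f^{-1}=\frac{1+B_N}2 .
\]
For $\tau\ge1$, the number $B_N(i\tau/2)$ is within $O(c)$ of $\big(\frac{\tau-1}{\tau+1}\big)^N\in[0,1]$. So $|1+B_N(i\tau/2)|\ge\frac12$ if $c$ is small. Also $|1-B_N(i\tau/2)|\lesssim\min\{1,N/\tau\}$, since each factor of $B_N$ has modulus at most $1$ and is $1+O(1/\tau)$. Therefore the function $G$ associated with $f$ satisfies
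\[
G(\tau)\lesssim\min\{1,N/\tau\},\qquad\tau\ge1 .
\]

We apply Section~\ref{s:neg} to $f$. By \eqref{lower}, $S(\tau)\lesssim\min\{(N/\tau)^\eps,N/\tau\}$. By \eqref{count}, $n(\tau)\lesssim(N/\tau)^\eps$ for $\tau\le N$. An interval of length $1/\tau$ either belongs to $\cP_\tau$ or is a union of short intervals, each of which has $\alpha_J\le1$. Hence
\[
\sum_{|I|=1/\tau}\alpha_I(f)^2\le S(\tau)+n(\tau)^2\lesssim(N/\tau)^{2\eps},\qquad\tau\le N .
\]
For $\tau>N$ the same sum is at most $\|f\|_{L^2}^2/\tau\lesssim N/\tau$. Since $2\eps<1+2s<1$, \eqref{haar} gives
\[
\|f\|_{H^s}^2\lesssim\sum_{\tau\le N}\tau^{1+2s}(N/\tau)^{2\eps}+\sum_{\tau>N}\tau^{2s}N\lesssim N^{1+2s}.
\]
This completes the proof of Proposition~\ref{p:sol}. \qed

\section{Proof of the main theorems}\label{s:proof}

\subsection{Proof of Theorem~\ref{t:energy}}
Suppose first that $u$ is a Schwartz function. For $s\ge0$ the claim follows from \eqref{EA} and Proposition~\ref{p:pos}. For $s<0$, multiply \eqref{lower} and \eqref{upper} by $\tau^{1+2s}$ and sum over $\tau$. Since $0<\eps<1+2s$, we get
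\[
\sum_\tau\tau^{1+2s}G(\tau)\approx\sum_\tau\tau^{1+2s}S(\tau).
\]
The left side is comparable to $E_s(u)$ by \eqref{EG}, and the right side to $\cN_s(u)$ by Lemma~\ref{l:linear}.

The general case follows by density. Indeed, $E_s$ is continuous on $H^s$. So is $\cN_s$ for $s\ge0$, because $H^s\subset L^p$. For $s<0$ we use instead $\cN_s(u)\le2\cN_s(\tilde u)+2\|u-\tilde u\|_{H^s}^2$. Finally, conservation of $E_s$ extends from Schwartz solutions to $H^s$ solutions by \cite[Theorem 1.1]{HKV}. \qed

\subsection{Proof of Theorem~\ref{t:growth}}
The function $\Phi_s$ is nondecreasing and $\Phi_s(R)\ge R$. So for the lower bounds we need only consider large $R$ and $s\ne0$.

\subsubsection{The defocusing upper bound}
If $s\ge0$, Theorem~\ref{t:energy} and the embedding $H^s\subset L^p$ give
\[
\|u(t)\|_{H^s}^2\lesssim\cN_s(u(0))\lesssim R^2+R^{2+2s}.
\]
If $s<0$, then $L^p\subset H^s$, because $\frac1p-\frac12=\frac{|s|}{p}<|s|$. Hence
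\[
\|u(t)\|_{H^s}\lesssim\cN_s(u(t))^{1/2}+\cN_s(u(t))^{1/p}.
\]
Since $\cN_s(u(t))\lesssim\cN_s(u(0))\le R^2$, the right side is $O(R+R^{1/(1+s)})$.

\subsubsection{The defocusing lower bound}
Fix a real nonzero $\chi\in C_c^\infty$, and let $u(0)=a\chi$ with $a$ large. By the long time asymptotics of Deift and Zhou, proved in \cite{DZ2} for defocusing NLS and in \cite{DZ1} for real defocusing mKdV, we have $\|u(t)\|_{L^\infty}\to0$ as $t\to\infty$.

If $s>0$, then $\|u(t)\|_{L^p}\to0$ by conservation of mass. So for large $t$, Theorem~\ref{t:energy} gives
\[
\|u(t)\|_{H^s}^2\approx\cN_s(a\chi)\approx a^{2+2s},\qquad\text{whereas}\quad\|u(0)\|_{H^s}\approx a .
\]
This is the exponent $1+s$.

If $s<0$, then for large $t$ the last part of Lemma~\ref{l:linear} and Theorem~\ref{t:energy} give
\[
\|u(t)\|_{H^s}^2\approx\cN_s(u(t))\approx\cN_s(a\chi)\le\|a\chi\|_{L^p}^p\approx a^{2+2s}.
\]
Take $u(t)$ as the initial datum. Its norm is $O(a^{1+s})$, and at time $-t$ the solution has norm comparable to $a$. This is the exponent $\frac1{1+s}$.

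\subsubsection{The focusing case}
The upper bounds are \eqref{known}. Along the solutions of Proposition~\ref{p:sol}, the $H^s$ norm takes values comparable to both $N^{\frac12}$ and $N^{\frac12+s}$. For $s>0$ we start at the first value, and for $s<0$ at the second. This gives the exponents $1+2s$ and $\frac1{1+2s}$.

If a conserved functional were comparable to $\cN_s$, then the proof of the defocusing upper bound would apply to these solutions. For $s\ne0$ this is impossible, since the focusing exponent is strictly larger than the defocusing one. \qed

\section{The real mKdV equation at the critical regularity}\label{s:critical}

Here we prove Theorem~\ref{t:critical}. Let $\sigma=1$, let $u$ be a real Schwartz function, and put $R=\|u\|_{H^{-1/2}}$. Then $m_\tau$ is real, and by Lemma~\ref{l:G} we may write $m_\tau=\tanh\phi$ with $\phi\in H^1$. Equations \eqref{ric} and \eqref{Gm} become
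\begin{equation}\label{phi}
\phi'+\frac\tau2\sinh2\phi=u,\qquad G(\tau)=\tau\int\sinh^2\phi\,dx .
\end{equation}
We compare $\phi$ with the solution $y=y_\tau=(\tau+\partial)^{-1}u$ of the linear equation. By \eqref{EG} and Plancherel's theorem,
\begin{equation}\label{sums}
E_{-\frac12}(u)\approx\sum_\tau G(\tau),\qquad R^2\approx\sum_\tau\tau\|y_\tau\|_{L^2}^2 .
\end{equation}

\subsection{The energy controls the norm}
By \eqref{phi},
\[
y-\phi=\tau(\tau+\partial)^{-1}\big(\tfrac12\sinh2\phi-\phi\big).
\]
We have $|\frac12\sinh2\phi-\phi|\le\sinh^2\phi$, and $(\tau+\partial)^{-1}$ maps $L^1$ to $L^2$ with norm at most $\tau^{-1/2}$. So $\tau^{1/2}\|y-\phi\|_{L^2}\le G(\tau)$. Also $\tau\|\phi\|_{L^2}^2\le G(\tau)$. Therefore
\[
\tau\|y\|_{L^2}^2\lesssim G(\tau)+G(\tau)^2 .
\]
Summing over $\tau$ and using \eqref{sums} proves the first inequality of the theorem.

\subsection{The norm controls the energy}
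Multiply the equation $(\phi-y)'+\frac\tau2\sinh2\phi=\tau y$ by $\phi-y$ and integrate. Using also the convexity of $\sinh^2$, we get
\[
\int(\sinh^2\phi-\sinh^2y)\,dx\le\int(\phi-y)\sinh2\phi\,dx=2\int y(\phi-y)\,dx\le\frac12\int\phi^2\,dx .
\]
As $\phi^2\le\sinh^2\phi$, it follows that
\begin{equation}\label{Gy}
G(\tau)\le2\tau\int\sinh^2y_\tau\,dx .
\end{equation}

Let $u=\sum_\lambda u_\lambda$ be an inhomogeneous dyadic decomposition in frequency, and put $c_\lambda=\lambda^{-1/2}\|u_\lambda\|_{L^2}$. Then $\sum c_\lambda^2\approx R^2$. Bernstein's inequality gives, uniformly in $q\ge2$,
\[
\tau^{1/q}\|y_\tau\|_{L^q}\lesssim\sum_\lambda\frac{\tau^{1/q}\lambda^{1-1/q}}{\tau+\lambda}\,c_\lambda
\le\sum_\lambda\min\Big\{\frac\lambda\tau,\frac\tau\lambda\Big\}^{1/q}c_\lambda .
\]
Let $\frac1r=\frac12+\frac1q$. The sequence $(2^{-|j|/q})_{j\in\mathbb Z}$ has $\ell^r$ norm $O(q^{1/2})$. So by Young's convolution inequality,
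\[
\sum_\tau\tau\|y_\tau\|_{L^q}^q\le(Cq^{1/2}R)^q .
\]
Expand $\sinh^2$ in \eqref{Gy} in its Taylor series, and use $(2k)!\ge k!\,k^k$. This gives
\[
\sum_\tau G(\tau)\lesssim\sum_{k\ge1}\frac{(CkR^2)^k}{(2k)!}\le e^{CR^2}-1,
\]
which is the second inequality of the theorem.

Finally, the mKdV flow preserves real Schwartz functions and conserves $E_{-\frac12}$. The uniform bound follows by applying the second inequality at time $0$ and the first at time $t$. \qed

\end{document}
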